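# On the rigidity of cosh gradient structures under coarse-graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipation potentials of cosh type arise from large deviations, and they are known to reproduce themselves in many singular limits. We prove that this stability characterizes them.

We build networks from arbitrary smooth dissipation potentials, with any number of species and any uniformly convex energy on compact sets, and eliminate nodes of vanishing volume by EDP-convergence. Suppose that the effective potentials fit into a model with finitely many parameters, or that they couple only a bounded number of terminals at a time. Then a Hopf–Cole transformation linearizes all the potentials simultaneously. For transport between nodes this gives a complete classification: only sums of cosh terms and constant quadratic forms survive.

In particular, the large-deviation structure is the only smooth edge-wise entropic gradient structure of reversible Markov chains that is stable under network reduction. For interacting particles with single hops, stability holds exactly for zero-range dynamics.

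## 1 Introduction

A gradient system (GS) consists of a state space, an energy $\mathcal E$, and a dissipation potential $\mathcal R$ with Legendre dual $\mathcal R^*$. It generates the equation $\dot\rho=\mathrm D_\xi\mathcal R^*(\rho,-\mathrm D\mathcal E(\rho))$ and defines De Giorgi's functional
$$
\mathscr D(\rho)=\int_0^\tau \mathcal R(\rho,\dot\rho)+\mathcal R^*\big(\rho,-\mathrm D\mathcal E(\rho)\big)\,\mathrm dt .
$$
A family of GS converges in the sense of the energy-dissipation principle (EDP) if the energies and these functionals $\Gamma$-converge to those of a limiting GS [LMPR17, DFM19].

One equation usually has many gradient structures. As an example, take the forward equation of a reversible Markov chain with invariant measure $\pi$, written for the densities $u_a=\rho_a/\pi_a$:
$$
\pi_a\dot u_a=\sum_b c_{ab}(u_b-u_a),\qquad c_{ab}=c_{ba}\ge 0. \tag{1.1}
$$
It is generated by
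$$
\mathcal E=\sum_a\pi_a\phi(u_a),\qquad \mathcal R^*=\sum_{a<b}c_{ab}\Psi(\mu_a,\mu_b,\xi_b-\xi_a),\qquad \mu_a=\phi'(u_a),
$$
whenever
$$
\partial_\xi\Psi(\mu,\mu',\mu'-\mu)=u'-u. \tag{1.2}
$$
This leaves $\phi$, and most of $\Psi$, free. Three familiar choices are:

1. $\phi=u^2/2$ and $\Psi=\xi^2/2$.
2. $\phi=u\log u-u+1$ and $\Psi=\sqrt{uu'}\,\mathscr C^*(\xi)$, where $\mathscr C^*(\xi)=4(\cosh(\xi/2)-1)$. This structure comes from large deviations [MPR14].
3. The same $\phi$ and $\Psi=\frac{u-u'}{\log u-\log u'}\,\xi^2/2$, see [Maa11, Mie11].

Liero, Mielke, Peletier and Renger [LMPR17] let the mass of the middle state of a three-state chain vanish. They found that the first two structures reproduce themselves and that the third does not. In two diffusion problems their EDP-limit was again the large-deviation structure. They asked how general this agreement between large deviations and EDP-convergence is.

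Here we determine all structures that reproduce themselves. We start from an arbitrary collection of dissipation potentials for $n$ species, wire them into networks, and let the volume of the interior nodes vanish. The equations may be nonlinear, and no stochastic model is assumed. The limits need not resemble the original potentials. We ask only for one of two finiteness properties:

- for each number of terminals, the limits lie in *some* family with finitely many parameters; or
- the limits are sums of *arbitrary* terms, each involving a bounded number of terminals.

Theorem 2.3 shows that either property forces all the potentials to be described by quadratic forms in one explicit system of Hopf–Cole coordinates. Theorem 2.4 turns this into a classification of transport laws. For one species and two-node links, the answer is
$$
\Psi(\mu,\mu',\xi)=m_0\,\mathrm e^{\gamma(\mu+\mu')/2}\,\gamma^{-2}\,\mathscr C^*(\gamma\xi),\qquad m_0>0,\ \gamma\in\mathbb R, \tag{1.3}
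$$
where $\gamma=0$ means $m_0\xi^2/2$. Thus the cosh function, the geometric mean, and the exponential dependence of the mobility on the chemical potential all follow from a deterministic closure requirement.

Every transport law in the classification is the large-deviation structure of a process with Poissonian jumps and additive Gaussian noise. In this sense the two origins of gradient structures described in [LMPR17] must agree. The classification also shows where the agreement ends: it fails for the exclusion rule, and for every other single-hop interaction that is not of zero-range type. For $n\ge2$ it contains coupled laws that do not describe independent particles.

Earlier work has mostly proved stability for a structure given in advance. Mielke and Stephan [MS20] did so for the cosh structure under fast linear reactions. Peletier and Schlichting [PS23] treated two-terminal networks, and Heinze, Peletier and Schlichting [HPS26] studied Dirichlet-to-Neumann limits. The characterizations in [MS20] and [PS23, Sec. 6.5] concern behavior under tilting of the energy, for prescribed families of jump rates. Frenzel and Mielke [FM26] computed membrane laws for general mobilities; the two cases they solve explicitly are instances of (1.3). From Mielke [Mie23] we take the description of EDP-limits by saddle points of a so-called B-function.

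For state-independent resistor laws $|\xi|^p$ with $p\neq2$, it is known that three-terminal networks have no equivalents of bounded size [KPRS23, Che26]. Those proofs use singularities of the power law, which are absent here. The dimension count by parallel composition in Lemma 3.3(i) also appears in [Che26]. An integrability condition for the pairwise reduction of smooth resistor networks is given in [SBH24].

The idea of the proof is to read the B-function of a link as half a squared distance for a metric of signature $(n,n)$. For the cosh structure this metric is that of the Minkowski plane, and $\mathscr C^*$ comes from the hyperbolic law of cosines. In general, closure forces certain gradient maps to have polynomial inverses. Evenness of $\mathcal R^*$ permits the substitution $\xi\to\mathrm i\xi$, which makes the metric definite. A lemma familiar from work on the Jacobian conjecture [Men06, Zha05] then gives flatness.

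Section 2 states the results and derives their consequences. Section 3 identifies EDP-limits near equilibrium, and Sections 4 and 5 prove the two theorems. Our results concern finite networks and smooth potentials with a nondegenerate linear response, so rate-independent systems are not covered.

## 2 Networks of gradient systems

### 2.1 Laws and networks

Fix $n\ge1$, an open convex set $\mathcal U\subset\mathbb R^n$, and $\phi\in C^\infty(\mathcal U)$ with $\mathrm D^2\phi>0$. The chemical potential $\mu=\mathrm D\phi(u)$ ranges over an open connected set $U$. We assume $0\in U$ and write
$$z=(\mu,\xi)\in Z:=U\times\mathbb R^n.$$
A linear change of coordinates acts on $\mu$ and $\xi$ by the same matrix, and on $u$ by its inverse transpose.

A *law with $k$ terminals* is a continuous function $\mathcal R^*:U^k\times(\mathbb R^n)^k\to[0,\infty)$ with two properties. First, $\mathcal R^*(\mu,\cdot)$ is convex and even, and it vanishes at $0$. Second, it is a superlinear function of the orthogonal projection of $\xi$ onto a subspace $\mathbb V$ that does not depend on $\mu$. The Legendre transform $\mathcal R$ is then finite and continuous on $U^k\times\mathbb V$ and infinite elsewhere.

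We speak of a *transport law* if $\mathbb V=\{v:\sum_av_a=0\}$. For transport laws, the assumption $0\in U$ can always be arranged by adding a linear function to $\phi$. A *link* is a transport law with two terminals that is invariant under their exchange. We write it as $\Psi(\mu,\mu',\xi'-\xi)$.

The *B-function* of a law is, with the opposite sign to [Mie23],
$$
B(\mu,\xi)=\mathcal R^*(\mu,\mu)-\mathcal R^*(\mu,\xi).
$$
It determines both the law and De Giorgi's integrand:
$$
\mathcal R^*(\mu,\xi)=B(\mu,0)-B(\mu,\xi),\qquad 
M(\mu,v):=\mathcal R(\mu,v)+\mathcal R^*(\mu,-\mu)=\sup_\xi\big(\xi\cdot v+B(\mu,\xi)\big). \tag{2.1}
$$
The *Onsager form* of a smooth law is $\mathsf q(\eta)=\frac12\mathrm D_\xi^2\mathcal R^*(0,0)[\eta,\eta]$.

Let $\mathfrak B$ be a set of laws. A *network* has finitely many terminals $a\in T$, interior nodes $a\in I$, and elements $e$. An element is a law $\mathcal R_e^*\in\mathfrak B$ with a weight $c_e>0$, whose terminals are attached to nodes. Networks are assumed connected, and every interior node is joined to $T$ through transport laws. The law of the network is $\sum_ec_e\mathcal R_e^*$.

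We make two assumptions on $\mathfrak B$.

**(H1)** Every law in $\mathfrak B$ is $C^\infty$. Its B-function is bounded from below when all $\xi_a$, and all but one of the $\mu_a$, range over compact sets.

**(H2)** $\mathfrak B$ contains a link $\Psi$ with $\mathbb M(\mu):=\mathrm D^2_\xi\Psi(\mu,\mu,0)>0$ such that, for all compact $K\subset U$ and all $\varrho>0$,
$$
\inf\{\Psi(\mu,\mu',\mu'-\mu):\ \mu\in K,\ \mu'\in U,\ |\mu'-\mu|\ge\varrho\}>0.
$$

The three examples of the introduction satisfy both assumptions. For a link with $U=\mathbb R$, the lower bound in (H1) follows from convexity and evenness.

### 2.2 EDP-convergence and closure

We give the terminals volume $1$ and the interior nodes volume $\varepsilon$. Then
$$
\mathcal E_\varepsilon=\sum_{a\in T}\phi(u_a)+\varepsilon\sum_{a\in I}\phi(u_a),\qquad 
\mathscr D_\varepsilon(u)=\int_0^\tau M\big(\mu,(\dot u_T,\varepsilon\dot u_I)\big)\,\mathrm dt .
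$$
For absolutely continuous curves we write $u^\varepsilon\to u$ if $u^\varepsilon_T\to u$ and $\varepsilon u^\varepsilon_I\to0$ uniformly. For superlinear $\phi$, the second condition follows from an energy bound. The limiting energy is $\sum_T\phi(u_a)$.

**Definition 2.1 (EDP-convergence).** A network *EDP-converges* to a law $\mathcal R_0^*$ on its terminals if the following holds for every $\tau>0$ and every absolutely continuous $u:[0,\tau]\to\mathcal U^T$. Whenever $u^\varepsilon\to u$,
$$
\liminf_{\varepsilon\to0}\mathscr D_\varepsilon(u^\varepsilon)\ge\mathscr D_0(u):=\int_0^\tau M_0(\mu,\dot u)\,\mathrm dt,
$$
and $\mathscr D_\varepsilon(u^\varepsilon)\to\mathscr D_0(u)$ for at least one such family.

**Definition 2.2 (Closure).** The set $\mathfrak B$ *closes with bounded order* if there is a number $k_*$ such that every network EDP-converges to a sum of functions, each depending on at most $k_*$ of the variables $z_a$.

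It *closes with finitely many parameters* if, for each $m$, every network with $m$ terminals EDP-converges to a member of a fixed family $(\mathcal R^*_\theta)_{\theta\in\Theta_m}$. Here $\Theta_m\subset\mathbb R^{d_m}$, and $\theta\mapsto\mathcal R_\theta^*(\mu,\xi)$ is locally Lipschitz for each $(\mu,\xi)$.

### 2.3 Hopf–Cole coordinates and cosh classes

Let $\mathsf C_\kappa(\xi)=(\cosh(\kappa\xi)-1)/\kappa^2$ and $\mathsf C_0(\xi)=\xi^2/2$, so that $\mathsf C_{1/2}=\mathscr C^*$. Given $\kappa\in[0,\infty)^n$ and an orthogonal $n\times n$ matrix $O$, define $P,Q:Z\to\mathbb R^n$ by
$$
r_j=1+\kappa_js_j,\qquad P_j(\mu,\xi)=s_j(\mu)+\kappa_jr_j(\mu)\,\mathsf C_{\kappa_j}(\xi_j),\qquad Q_j(\mu,\xi)=r_j(\mu)\,\mathsf C'_{\kappa_j}(\xi_j), \tag{2.2}
$$
where $s(\mu)$ is determined by
$$
OP(\mu,\mu)=Q(\mu,\mu). \tag{2.3}
$$
This is a linear system for $s$. Its matrix $\big(O-\operatorname{diag}\tanh(\kappa_j\mu_j)\big)\operatorname{diag}\cosh(\kappa_j\mu_j)$ is invertible, and $s(0)=0$. We call $(\kappa,O)$ *admissible* if all $r_j$ are positive on $U$.

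Since $1+\kappa_jP_j=r_j\cosh(\kappa_j\xi_j)$ and $\kappa_jQ_j=r_j\sinh(\kappa_j\xi_j)$, any two points $z,z'$ satisfy
$$
\tfrac12(P_j-P_j')^2-\tfrac12(Q_j-Q_j')^2=\tfrac12(s_j-s_j')^2-r_jr_j'\,\mathsf C_{\kappa_j}(\xi_j-\xi_j'). \tag{2.4}
$$

**Theorem 2.3 (Rigidity).** *Let $\mathfrak B$ satisfy (H1) and (H2), and let it close with bounded order or with finitely many parameters. Then, after a linear change of coordinates, there is an admissible pair $(\kappa,O)$ such that every law in $\mathfrak B$ is given in terms of its Onsager form by*
$$
B(z_1,\dots,z_k)=\mathsf q\big(OP(z_1),\dots,OP(z_k)\big)-\mathsf q\big(Q(z_1),\dots,Q(z_k)\big). \tag{2.5}
$$
*If $\mathfrak B=\{\Psi\}$, it suffices to assume closure with finitely many parameters for $m=3$.*

Apart from the link $\Psi$, the laws in this theorem need not be pairwise or conservative. For transport laws the conclusion can be made explicit.

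The *cosh class* of an admissible pair $(\kappa,O)$ consists of the transport laws
$$
\mathcal R^*(\mu,\xi)=\sum_{j:\,\kappa_j>0}\ \sum_{a<b}c^j_{ab}\,r_j(\mu_a)r_j(\mu_b)\,\mathsf C_{\kappa_j}(\xi_{aj}-\xi_{bj})+\mathsf q_0(\xi),\qquad c^j_{ab}\ge0. \tag{2.6}
$$
Here $\mathsf q_0$ is a constant quadratic form in the components with $\kappa_j=0$. We also require that $\mathsf q(O\eta)-\mathsf q(\eta)$ depends only on these components, where $O$ acts at each terminal. This requirement is void if $n=1$ or $O=\mathrm{Id}$, and also for the link with $\mathsf q=\frac12|\eta_1-\eta_2|^2$.

**Theorem 2.4 (Classification).** *Let $\mathfrak B$ be a set of transport laws satisfying (H1) and (H2). If $U=\mathbb R^n$, the following are equivalent.*

*(a) In suitable linear coordinates, $\mathfrak B$ is contained in a cosh class.*

*(b) Every network EDP-converges to a law in one fixed cosh class, and the limit has the Onsager form $\bar{\mathsf q}(\eta_T)=\min_{\eta_I}\mathsf q(\eta_T,\eta_I)$.*

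*(c) $\mathfrak B$ closes with bounded order.*

*(d) $\mathfrak B$ closes with finitely many parameters.*

*For general $U$, (b) implies (c) and (d), and each of these implies (a). Statement (b) also holds for the link (1.3) with $\gamma\ge0$ on a half-line $U=(\mu_-,\infty)$.*

We add some comments. For $n=1$ we have $O=\pm1$ and $r=\mathrm e^{\pm\kappa\mu}$, so the links in cosh classes are exactly those in (1.3). For $O=\mathrm{Id}$ we get $r_j=\mathrm e^{\kappa_j\mu_j}$.

For $n\ge2$ there are also coupled classes. Taking $\kappa_j=\frac12$ and $O=\mathrm{Id}-\frac2n\mathbf 1\mathbf 1^\top$, one checks that (2.3) is solved by
$$
r_j(\mu)=\frac{n\,\mathrm e^{\mu_j/2}}{\mathrm e^{\mu_1}+\dots+\mathrm e^{\mu_n}}>0 .
$$

Finally, every law (2.6) is a large-deviation structure. In the normalization used here, the Hamiltonian associated with a GS in [MPR14] is $\frac12\big(\mathcal R^*(\mu,2\xi-\mu)-\mathcal R^*(\mu,\mu)\big)$. A term $c\,r_ar_b\,\mathsf C_\kappa(\xi_b-\xi_a)$ contributes
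$$
\frac{c\,r_ar_b}{4\kappa^2}\Big[\mathrm e^{\kappa(\mu_a-\mu_b)}\big(\mathrm e^{2\kappa(\xi_b-\xi_a)}-1\big)+\mathrm e^{\kappa(\mu_b-\mu_a)}\big(\mathrm e^{2\kappa(\xi_a-\xi_b)}-1\big)\Big].
$$
This is the Hamiltonian of particles of size $2\kappa$ hopping between $a$ and $b$. The form $\mathsf q_0$ corresponds to additive Gaussian noise.

### 2.4 Markov chains, interacting particles, and reactions

In this subsection $n=1$. We call a link *stable* if every network built from it EDP-converges to the network of the same links with the Kron-reduced weights, that is, the weights of $\bar{\mathsf q}$. For a large-deviation structure, this says that the EDP-limit is the large-deviation structure of the same process on the reduced network.

**Corollary 2.5 (Markov chains).** *Let $\mathcal U=(0,\infty)$, and let $\Psi$ satisfy (H1), (H2) and (1.2). The following are equivalent:*

- *$\Psi$ is stable;*
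- *$\{\Psi\}$ closes with bounded order;*
- *$\{\Psi\}$ closes with finitely many parameters for $m=3$;*
- *there are $\alpha,\beta\ge0$, not both zero, such that*
$$
\phi''(u)=\frac1{\alpha u+\beta},\qquad \Psi=\sqrt{(\alpha u+\beta)(\alpha u'+\beta)}\;\mathsf C_{\alpha/2}(\xi).
$$

*In particular, for the Boltzmann entropy the only such link is $\sqrt{uu'}\,\mathscr C^*(\xi)$.*

*Proof.* Stability implies both closure properties. Each of these gives (1.3), by Theorem 2.3 and (2.4). For $\gamma\ne0$, condition (1.2) then reads $m_0(\mathrm e^{\gamma\mu'}-\mathrm e^{\gamma\mu})=\gamma(u'-u)$. Hence $m_0\mathrm e^{\gamma\phi'(u)}=\gamma u+\beta$ for a constant $\beta$. Positivity on $(0,\infty)$ gives $\alpha:=\gamma>0$ and $\beta\ge0$, and differentiation gives the formula for $\phi''$. For $\gamma=0$ we find $\phi''=1/m_0$.

Conversely, for these energies $U$ is $\mathbb R$ or an upper half-line, so Theorem 2.4(b) applies. ∎

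The case $\alpha>0$ is the large-deviation structure for the shifted density $u+\beta/\alpha$. The case $\alpha=0$ is its quadratic limit.

Next let particles hop from $a$ to $b$ at a rate proportional to $c_{ab}k(u_a,u_b)$. Assume that $k>0$ is smooth and satisfies detailed balance, $k(u,u')=\mathrm e^{\mu-\mu'}k(u',u)$. The large-deviation link is $\Psi=\sqrt{k(u,u')k(u',u)}\,\mathscr C^*(\xi)$.

**Corollary 2.6 (Interacting particles).** *Let $U=\mathbb R$ and assume (H2). This link is stable if and only if $k=m_0\mathrm e^{\mu}$ or $k=m_0\mathrm e^{-\mu'}$, that is, if the dynamics is of zero-range type for the particles or for the holes. Otherwise it closes in neither sense.*

*Proof.* The link has the form (1.3) exactly when $\gamma=\pm1$ and $\sqrt{k(u,u')k(u',u)}=m_0\mathrm e^{\pm(\mu+\mu')/2}$. Multiplying by $\mathrm e^{(\mu-\mu')/2}$ gives $k$. ∎

For example, the exclusion rule $k=u(1-u')$ produces the linear equation (1.1), but its large-deviation structure does not close.

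Theorem 2.3 also applies to reactions. Take the Boltzmann entropy and regard the nodes as species. Let $\mathfrak B$ contain the link $\sqrt{uu'}\,\mathscr C^*$ and the mass-action law $\sqrt{u^\alpha u^\beta}\,\mathscr C^*((\alpha-\beta)\cdot\xi)$, with multi-indices $\alpha\neq\beta$ of disjoint supports. The B-function of this law is
$$
2(p^\alpha-p^\beta)(q^\alpha-q^\beta),\qquad p=\mathrm e^{(\mu+\xi)/2},\quad q=\mathrm e^{(\mu-\xi)/2},
$$
and $(P,Q)$ is affine in $(p,q)$. So closure requires $|\alpha|,|\beta|\le1$.

## 3 EDP-limits near equilibrium

In general the B-function of a network is not convex in the state, and fast oscillations of the interior nodes can influence the $\Gamma$-limit. We show that this does not happen in the situations needed below.

We call terminal data $z_T$ *calibrated with value $W$* if there are a point $\hat z_I$ and a function $\chi\in C^1(\mathcal U^I)$ with bounded gradient such that
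$$
\mathrm D_{\xi_I}B(z_T,\hat z_I)=0,\qquad B(z_T,\hat z_I)=W,\qquad 
\liminf_{\mu_T'\to\mu_T}\ \inf_{u_I}B\big((\mu_T',\xi_T),(\mathrm D\phi(u_I),\mathrm D\chi(u_I))\big)\ge W. \tag{3.1}
$$

**Lemma 3.1.** *If a network EDP-converges to a law with B-function $B_0$, and $z_T$ is calibrated with value $W$, then $B_0(z_T)=W$.*

*Proof.* Let $v$ lie in the rate space of the limit law, put $u(t)=u_T+tv$, and take a recovery sequence. By (2.1),
$$
\mathscr D_\varepsilon(u^\varepsilon)\ge\int_0^\tau\xi_T\cdot\dot u^\varepsilon_T+\varepsilon\frac{\mathrm d}{\mathrm dt}\chi(u_I^\varepsilon)+B\big((\mu_T^\varepsilon,\xi_T),(\mu_I^\varepsilon,\mathrm D\chi(u_I^\varepsilon))\big)\,\mathrm dt .
$$
Since $\varepsilon\chi(u_I^\varepsilon)\to0$, we get $\mathscr D_0(u)\ge\tau(\xi_T\cdot v+W-o(1))$ as $\tau\to0$. Thus $M_0(\mu_T,v)\ge\xi_T\cdot v+W$ for all $v$, and Legendre duality gives $B_0(z_T)\ge W$.

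For the reverse inequality, let $(v,0)=\mathrm D_\xi\mathcal R^*(z_T,\hat z_I)$. Then $M\big((\mu_T,\hat\mu_I),(v,0)\big)=\xi_T\cdot v+W$. Apply the liminf estimate to $u^\varepsilon(t)=(u_T+tv,\hat u_I)$ and let $\tau\to0$. This gives $M_0(\mu_T,v)\le\xi_T\cdot v+W$, so $B_0(z_T)\le W$. ∎

A network is *regular at $z^*$* if all $z_T$ near $z^*$ are calibrated, with a value $W(z_T)$ that is smooth in $z_T$. Given $o=(\mu^0,\xi^0)\in Z$, we use two types of networks.

*Type I.* Every element touching a terminal is a copy of $\Psi$ leading to an interior node, and every interior node is joined to a terminal by copies of $\Psi$. Either all elements are copies of $\Psi$, or $o=(0,0)$. We put $z^*=(o,\dots,o)$ and call all terminals *near*.

*Type II.* There is one interior node, joined to some *near* terminals by copies of $\Psi$ of total weight $1$. One further element has a small weight $\delta$. One of its terminals is attached to the interior node, and the others are separate terminals of the network, with arbitrary values $w$. We put $z^*=(o,\dots,o,w)$.

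Write $\omega=z_T$ and $\omega^*=z^*$ for type I, and $\omega=(z_T,\delta)$ and $\omega^*=(z^*,0)$ for type II. At $\omega^*$, the expansion of $B$ in $z_I$ around $(o,\dots,o)$ starts with
$$
\mathsf k(\mu_I-\mu^0)-\mathsf k(\xi_I-\xi^0),
$$
where the quadratic form $\mathsf k$ is positive definite by (H2). The implicit function theorem gives a locally unique smooth critical point $\hat z_I(\omega)$. We call $W=B(z_T,\hat z_I)$ the *stationary value* and write $W=\operatorname{stat}_{z_I}B$.

**Lemma 3.2.** *Networks of type I are regular at $z^*$, with $W$ the stationary value. The same holds for type II if $\delta$ is small, uniformly in the weights of the links.*

*Proof.* Choose $\varrho>0$ so small that $\mu_I\mapsto B(z_T,(\mu_I,\hat\xi_I))$ is convex on the set
$$\mathcal K=\{\max\nolimits_a|\mu_a-\mu^0|\le\varrho\}\subset U^I$$
for all $\omega$ near $\omega^*$. Let $\zeta\in C_c^\infty(\mathcal U^I)$ equal $1$ near the preimage of $\mathcal K$, and set
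$$
\chi(u_I)=\sum_{a\in I}\big(\xi^0+\zeta(u_I)(\hat\xi_a-\xi^0)\big)\cdot u_a .
$$
On $\mathcal K$ we have $\mathrm D\chi=\hat\xi_I$. So the minimum over $\mathcal K$ in (3.1) is continuous in $\mu_T'$ and equals $W$ at $\mu_T'=\mu_T$.

Now let $\mu_I\notin\mathcal K$, and leave aside the element of weight $\delta$. Let $S$ be the sum of the terms $c_e\mathcal R_e^*(\mu,\mu)$. Follow a path of links from a near terminal to a node with $|\mu_a-\mu^0|>\varrho$. Some link on this path starts in the $\varrho$-ball and changes $\mu$ by at least $\varrho/(2|I|)$. Hence (H2) gives $S\ge c_0>0$.

We claim that $\sum_ec_e\mathcal R_e^*(\mu,\xi)\le o(1)(1+S)$ as $\omega\to\omega^*$, uniformly in $u_I$. On $\operatorname{supp}\zeta$ this follows from compactness, because all $\xi_a$ tend to $\xi^0$. Outside $\operatorname{supp}\zeta$, all interior $\xi_a$ equal $\xi^0$, so only the links to terminals contribute. For these, convexity and (H1) give
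$$
\Psi(\mu,\mu',\eta)\le|\eta|\big(C+\Psi(\mu,\mu',\mu'-\mu)\big)\qquad\text{for }|\eta|\le1,
$$
which proves the claim.

By (H1), the element of weight $\delta$ contributes at least $-C\delta$. Therefore $B\ge c_0/2$ outside $\mathcal K$ when $\omega$ is near $\omega^*$ and $\mu'_T$ is near $\mu_T$. Since $W\to0$ as $\omega\to\omega^*$, (3.1) follows. For type II, all estimates are uniform on the simplex of link weights. ∎

The closure assumption will enter the proof of Theorem 2.3 only through the next lemma.

**Lemma 3.3.** *Consider the Taylor series of the functions $W$ at $z^*$.*

*(i) If $\mathfrak B$ closes with finitely many parameters for $m$ terminals, then the series of all $m$-terminal networks that are regular at $z^*$ span a space of dimension at most $d_m$.*

*(ii) Let $\mathfrak B$ close with bounded order. In a network of type I, or of type II with small $\delta$, vary the weights of the links to the near terminals, keeping their sum at each interior node fixed. Then the series span a space whose dimension is bounded in terms of $k_*$ and the number of links.*

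*Proof.* (i) Suppose that $W_0,\dots,W_{d_m}$ have linearly independent Taylor series. Then there are points $z^0,\dots,z^{d_m}$, calibrated for all these networks, such that the matrix $(W_i(z^l))$ is invertible.

Multiply the weights of the $i$-th network by $t_i>0$ and connect all the networks in parallel. The calibrations add, so Lemma 3.1 gives $B_0(z^l)=\sum_it_iW_i(z^l)$. These vectors fill an open subset of $\mathbb R^{d_m+1}$. But they lie in a locally Lipschitz image of $\Theta_m$, which is a null set.

(ii) Let $W_t$ be the stationary value after moving weight $t$ from a link $ax'$ to a link $ax$, where $a$ is an interior node. Add $k_*+1$ new terminals, join each to $a$ with a small weight $h$, and subtract $(k_*+1)h$ from the weight of $ax'$. The new network has the same type.

Give $l$ of the new terminals the value $z_x$ and the others the value $z_{x'}$. The stationary value is then $W_{t+lh}$. By Lemmas 3.1 and 3.2, it is a sum of functions of at most $k_*$ terminals, so the alternating sum over all such assignments vanishes:
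$$
\sum_l(-1)^l\binom{k_*+1}{l}W_{t+lh}=0\qquad\text{near }z^*.
$$
The Taylor coefficients are smooth in $t$, so they are polynomials in $t$ of degree at most $k_*$. This applies to each independent weight. Hence the series is a polynomial of bounded degree in the weights. ∎

## 4 From closure to flatness

Let $F(z,z')$ be the B-function of the link $\Psi$. It is symmetric and vanishes to second order on the diagonal. It is invariant under a common shift of $\xi$ and $\xi'$, and under the reflection $J(\mu,\xi)=(\mu,-\xi)$ applied to both points. The tensor
$$
g(z)=-\mathrm D_1\mathrm D_2F(z,z)=\mathbb M(\mu)\oplus(-\mathbb M(\mu))
$$
is a pseudo-Riemannian metric on $Z$. For $o\in Z$ put
$$
X_o(z)=-g(o)^{-1}\mathrm D_1F(o,z).
$$
Then $X_o(o)=0$ and $\mathrm DX_o(o)=\mathrm{Id}$, so $X_o$ is a chart near $o$. It commutes with $J$ if $Jo=o$.

We use two simple facts about formal power series.

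First, a finite-dimensional space of series is cut out by linear equations, each involving finitely many coefficients. So it is closed under coefficientwise limits. If it contains an open part of a family whose coefficients are polynomial in a parameter, then it contains the whole family and its derivatives.

Second, suppose that a series is invariant under $J$, applied to all its arguments. Each monomial then has even total degree in the $\xi$-type coordinates. Multiplying these coordinates by $\mathrm i$ only changes the signs of some monomials. This *Wick rotation* keeps series real, preserves linear independence, commutes with taking formal stationary values, and makes $g(o)$ positive definite.

*Proof of Theorem 2.3.*

*Step 1. In the chart $X_o$, the Taylor series of $F$ at $(o,o)$ is quadratic.* By shift invariance we may assume $Jo=o$. Suppose the claim fails. After Wick rotation and a linear change of variables,
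$$
F(x,y)=\tfrac12|x-y|^2+h(x,y)+O_{\nu+1},\qquad\nabla_1F(0,y)=-y .
$$
Here $h\ne0$ is homogeneous of degree $\nu\ge3$, and $O_l$ denotes terms of degree at least $l$.

Write $h=\sum_jh_j$, where $h_j$ has degree $j$ in $y$. The normalization of $\nabla_1F$ gives $h_{\nu-1}=0$, and symmetry gives $h_1=0$. If only $h_0$ and $h_\nu$ were present, symmetry and $h(x,x)=0$ would force $h=0$. So we may fix $j$ with
$$
2\le j\le\nu-2,\qquad h_j\ne0 .
$$

Choose distinct $\lambda_0,\dots,\lambda_\nu\in(0,1)$ and numbers $\sigma_a$ such that $\sum_a\sigma_a\lambda_a^i=\delta_{ij}$ for $0\le i\le\nu$. Let $b_a(x)$ be the critical point of $(1-\lambda_a)F(\cdot,0)+\lambda_aF(\cdot,x)$. Then $b_a(x)=\lambda_ax+O_{\nu-1}$. Define
$$
\Sigma_c(x,y)=\operatorname{stat}_z\Big[\Big(1-\sum_ac_a\Big)F(z,y)+\sum_ac_aF(z,b_a(x))\Big].
$$

For $c$ in the open simplex, the series $\Sigma_c$ lie in one finite-dimensional space $E$. Under bounded order, this follows by applying Lemma 3.3(ii) to a star with $\nu+2$ terminals and substituting the $b_a(x)$.

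Under finitely many parameters, we use a network of type I with three terminals $x_0,x,y$. Join an interior node $a$ to $x_0$ and $x$ with weights $1-\lambda_a$ and $\lambda_a$, for $a=0,\dots,\nu$. Join one more interior node to the nodes $a$ with weights $\delta c_a$, and to $y$ with weight $\delta(1-\sum_a c_a)$. After dividing the equation of the last node by $\delta$, the implicit function theorem applies at $\delta=0$. So the stationary value $W_\delta$ is smooth up to $\delta=0$, and at $x_0=0$ we have $\partial_\delta W_\delta|_{\delta=0}=\Sigma_c$. The claim now follows from Lemma 3.3(i) with $m=3$.

The critical point in the definition of $\Sigma_c$ solves
$$z=\Big(1-\sum_ac_a\Big)y+\sum_ac_ab_a(x)+\text{terms of higher order}.$$
Iteration shows that every coefficient of $\Sigma_c$ is a polynomial in $c$. Hence $E$ contains $\Sigma_{t\sigma}$ for all real $t$, as well as the coefficient of each power of $t$.

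Since $\sum_a\sigma_a=0$, the series $\Sigma_{t\sigma}$ differs only by a term linear in $t$ from
$$
\sum_{l\ge0}t^lw_l(x,y):=\operatorname{stat}_z\big[F(z,y)+tG(z,x)\big],\qquad G(z,x)=\sum_a\sigma_a\big[F(z,b_a(x))-F(0,b_a(x))\big].
$$
Thus $w_l\in E$ for $l\ge2$. By the choice of $\sigma$, we have $\sum_a\sigma_ab_a=O_{\nu-1}$ and $\sum_a\sigma_ah(z,\lambda_ax)=h_j(z,x)$. Therefore
$$
G=G_\nu+O_{\nu+1},\qquad G_\nu(z,x)=h_j(z,x)+z\cdot\ell(x),
$$
where $\ell$ is homogeneous of degree $\nu-1$.

Rescale $(x,y,z)$ by $\eta$, the parameter $t$ by $\eta^{2-\nu}$, and the function by $\eta^{-2}$. The bracket becomes $\frac12|z-y|^2+tG_\nu(z,x)+O(\eta)$. Consequently $w_l$ has order at least $2+l(\nu-2)$, and its homogeneous part $\hat w_l$ of this degree is given by
$$
\hat W(t,x,y):=\sum_lt^l\hat w_l(x,y)=\operatorname{stat}_z\big[\tfrac12|z-y|^2+tG_\nu(z,x)\big].
$$

The nonzero elements of $E$ have bounded order. So $w_l=0$ for large $l$, and $\hat W$ is a polynomial. The critical point $\hat z=y-\nabla_y\hat W$ is then a polynomial in $(t,x,y)$, and it solves $\hat z+t\nabla_zG_\nu(\hat z,x)=y$. Lemma A.1 gives $\mathrm D_z^2h_j=0$. This is impossible, because $h_j\ne0$ has degree $\nu-j\ge2$ in $z$.

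*Step 2. Every B-function is polynomial in affine charts.* By Step 1, the metric $g$ is constant to infinite order at $o$ in the chart $X_o$. So its curvature vanishes at every point, and $Z$ is covered by *affine charts* in which $g$ is constant. The Christoffel symbols in the chart $X_o$ vanish to infinite order at $o$, so the transition to an affine chart has an affine Taylor series. Hence in affine charts, too, the Taylor series of $F$ at each diagonal point is $\frac12g[x-y,x-y]$.

Let $B$ be the B-function of a law in $\mathfrak B$. Freeze all its arguments but one at arbitrary values $w$, and call the resulting function $f:Z\to\mathbb R$. Fix $o\in Z$ and an affine chart centered at $o$.

Consider the network of type II with this law and two near terminals, joined to the interior node with weights $1-\lambda$ and $\lambda$. Give these terminals the values $o$ and $y$. For $\delta=0$, the critical point has the Taylor series $\lambda y$. Hence, coefficientwise,
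$$
\lim_{\delta\to0}\frac{W_{\lambda,2\delta}-W_{\lambda,\delta}}\delta=\sum_i\lambda^if_i(y),
$$
where the $f_i$ are the homogeneous Taylor parts of $f$ at $o$.

For fixed small $\delta$, Lemma 3.3 shows that the difference quotients with $\lambda\in(0,1)$ span a space of dimension at most $N$. The number $N$ does not depend on $\delta$, $o$ or $w$. The same bound holds for their limits. Thus at every point at most $N$ of the $f_i$ are nonzero.

This forces $\mathrm D^Nf\equiv0$. Otherwise $\mathrm D^Nf\ne0$ on an open set. Then $\mathrm D^{N-1}f\ne0$ on a smaller open set, and continuing in this way we find a point where $f,\mathrm Df,\dots,\mathrm D^Nf$ are all nonzero. So $f$ is a polynomial of degree less than $N$ in every connected affine chart. For $B=F$ this argument uses only three terminals.

*Step 3. A global formula for the link.* By Step 2, $F(\cdot,w)$ is real-analytic in the affine atlas, and it equals $\frac12g[\cdot-w,\cdot-w]$ near $w$. Since $Z$ is connected, its covariant Hessian equals $g$ everywhere.

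Put $o=(0,0)$ and $X=X_o$. Differentiating the Hessian identity with respect to $w$ gives $\nabla^2X=0$. Thus $\mathrm DX$ is parallel. It is an isometry at $o$, hence everywhere, so $X$ is an affine chart near every point. Analytic continuation gives
$$
F(z,w)=\tfrac12\,g(o)\big[X(z)-X(w),X(z)-X(w)\big]\qquad\text{for all }z,w\in Z. \tag{4.1}
$$

*Step 4. All other laws are quadratic in $X$.* Let $B$ belong to a law in $\mathfrak B$ with $k$ terminals. By Step 2, near $(o,\dots,o)$ it is a polynomial $f$ in $x=(X(z_1),\dots,X(z_k))$.

Attach this law, with weight $t>0$, to $k$ interior nodes. Join the $i$-th node to a common terminal with weight $1-\lambda$, and to its own terminal with weight $\lambda$. This network is of type I. Give the terminals the coordinates $0,y_1,\dots,y_k$. After Wick rotation, the stationary value is
$$
\tfrac12\lambda(1-\lambda)|y|^2+G_t(\lambda y),\qquad G_t(y)=\operatorname{stat}_x\big[\tfrac12|x-y|^2+tf(x)\big].
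$$
By Lemma 3.3, these series span a finite-dimensional space as $\lambda$ varies. Hence $G_t$ has finitely many homogeneous parts, and the critical point $y-\nabla G_t(y)$ is a polynomial. By Lemma A.1, $f$ has degree at most two.

Write $X=(\tilde P,Q)$. Since $\mathrm DX(o)=\mathrm{Id}$, the second-order expansion of $B$ identifies $f$:
$$
B(z_1,\dots,z_k)=\mathsf q\big(\tilde P(z_1),\dots,\tilde P(z_k)\big)-\mathsf q\big(Q(z_1),\dots,Q(z_k)\big). \tag{4.2}
$$
Both sides are analytic in each variable. So (4.2) extends to $Z^k$, one variable at a time. For $\mathfrak B=\{\Psi\}$ this step is not needed, because (4.2) is then (4.1).

*Step 5. The dependence of $X$ on $\xi$.* Choose coordinates with $\mathbb M(0)=\mathrm{Id}$. Shifts of $\xi$ preserve $F$. By (4.1), they act on the open set $X(Z)$ as affine isometries of $g(o)$. Therefore
$$
\mathrm D_\xi X[\eta]=L_\eta X+(0,\eta),
$$
where $L_\eta$ is linear in $\eta$ and skew with respect to $g(o)$. Since $X$ commutes with $J$, we have $JL_\eta J=-L_\eta$. Together these facts give
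$$
L_\eta=\begin{pmatrix}0&N_\eta^\top\\ N_\eta&0\end{pmatrix}.
$$
Equality of mixed derivatives shows that the symmetric matrices $L_\eta$ commute and that $N_\eta^\top\eta'=N_{\eta'}^\top\eta$.

Diagonalize the $L_\eta$ simultaneously. The reflection $J$ exchanges the joint eigenspaces with eigenvalues $\ell(\eta)$ and $-\ell(\eta)$, and it preserves the joint kernel. So there are orthonormal bases $(a_j)$ and $(b_j)$ of $\mathbb R^n$ with
$$N_\eta=\sum_j\ell_j(\eta)\,b_ja_j^\top.$$
The symmetry of $N_\eta^\top\eta'$ gives $\ell_j(\eta)=\kappa_j\,b_j\cdot\eta$. Changing the sign of $a_j$ if necessary, we may assume $\kappa_j\ge0$.

Take $(b_j)$ as the coordinate basis, and write $\tilde P=OP$, where $O$ has the columns $a_j$. Then
$$
\partial_{\xi_i}P_j=\delta_{ij}\kappa_jQ_j,\qquad\partial_{\xi_i}Q_j=\delta_{ij}(1+\kappa_jP_j),\qquad Q(\mu,0)=0 .
$$
The solution is (2.2), with $s(\mu)=P(\mu,0)$. At $\xi=0$ we have $\partial_{\xi_j}X=(0,r_je_j)$. Since $\mathrm DX$ is invertible, $r_j$ never vanishes. As $r_j(0)=1$, it is positive on $U$.

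*Step 6. The dependence of $X$ on $\mu$.* By definition, $F$ vanishes on pairs of points of the form $(\mu,\mu)$. By (4.1), the vectors $X(\mu,\mu)$ therefore span a totally isotropic subspace, whose dimension is at most $n$. Differentiating at $\mu=0$ shows that this subspace contains $\{(\eta,\eta):\eta\in\mathbb R^n\}$, so the two coincide. This is (2.3). Now (4.2) becomes (2.5), and the theorem is proved. ∎

## 5 The cosh classes and their EDP-limits

*Proof of Theorem 2.4.* Laws in a cosh class are sums of pair terms, and they depend linearly on finitely many coefficients. So (b) implies (c) and (d). Step 1 below shows that each of these implies (a). Steps 2 to 5 prove that (a) implies (b), along the saddle-point approach of [Mie23].

*Step 1. Transport laws satisfying (2.5) lie in the cosh class.* Put $\mathsf q^O(\eta)=\mathsf q(O\eta)$, and let $\Pi_j$ project onto the $j$-th components. Let $\kappa_j>0$. Differentiate (2.5) along a common shift of all $\xi_{aj}$. Since $B$ and $\mathsf q$ are shift invariant, we obtain an identity of bilinear forms:
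$$
\mathsf q^O(P,\Pi_jQ)=\mathsf q(\Pi_jP,Q)\qquad\text{for all }P,Q .
$$
Hence the $j$-th components decouple from the others in both forms, and the two $j$-th blocks agree. By shift invariance, this block is $\frac12\sum_{a<b}c_{ab}^j(\eta_{aj}-\eta_{bj})^2$.

Now (2.1) and (2.4) give (2.6). To see that $c^j_{ab}\ge0$, take $\xi_{aj}=-\xi_{bj}\to\infty$ with all other components zero, and use $\mathcal R^*\ge0$.

*Step 2. The reduced law.* Conversely, take a law in a cosh class and let $\tilde B$ be the right-hand side of (2.5). By (2.4) we have $\tilde B(\mu,0)-\tilde B(\mu,\xi)=\mathcal R^*(\mu,\xi)$, and by (2.3) we have $\tilde B(\mu,\mu)=0$. So $\tilde B=B$.

The law of a network built from the class again belongs to the class. Its Onsager form $\mathsf q$ is positive definite modulo common shifts. Minimization over $\eta_I$ preserves the block structure. It also preserves nonnegativity of the weights $c^j_{ab}$, by the star-mesh formula. Moreover, $\bar{\mathsf q}(O\eta_T)=\min_{\eta_I}\mathsf q^O(\eta)$. Thus $\bar{\mathsf q}$ is the Onsager form of a law $\mathcal R_0^*$ in the same class, with
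$$B_0=\bar{\mathsf q}(OP)-\bar{\mathsf q}(Q).$$

*Step 3. The saddle point.* Let $U=\mathbb R^n$. We first show that $s$ is a diffeomorphism onto $\Omega=\{s:1+\kappa_js_j>0\text{ for all }j\}$. By (2.3) and (2.4),
$$
\tfrac12|s(\mu)-s(\mu')|^2=\sum_jr_j(\mu)r_j(\mu')\,\mathsf C_{\kappa_j}(\mu_j-\mu_j') .
$$
So $s$ is injective and $\mathrm Ds$ is invertible. Taking $\mu'=0$ shows that preimages of compact subsets of $\Omega$ are bounded. Hence $s(U)$ is open and closed in $\Omega$, and $s(U)=\Omega$.

Given $z_T$, let $\hat P_I$ and $\hat Q_I$ minimize $\mathsf q^O(P_T,\cdot)$ and $\mathsf q(Q_T,\cdot)$. For $\kappa_j>0$, their $j$-th components are harmonic extensions for the same weights $c^j$. The quantities
$$1+\kappa_j(P_j\pm Q_j)=r_j\mathrm e^{\pm\kappa_j\xi_j}$$
are positive at the terminals, so their extensions are positive. Therefore $(\hat P_I,\hat Q_I)$ comes from a unique point $\hat z_I\in Z^I$, which depends smoothly on $z_T$. It is a critical point of $B(z_T,\cdot)$ with value $B_0(z_T)$.

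In the half-line case, $s(U)$ is an upper half-line, and we check that $\hat s_a\ge\min_Ts_i$. Let $h_i$ be the harmonic weights of the node $a$. For $\kappa=0$ we have $\hat s_a=\sum_i h_is_i$. For $\kappa>0$, the Cauchy–Schwarz inequality gives
$$
\hat r_a^2=\Big(\sum_ih_ir_i\mathrm e^{\kappa\xi_i}\Big)\Big(\sum_ih_ir_i\mathrm e^{-\kappa\xi_i}\Big)\ge\Big(\sum_ih_ir_i\Big)^2 .
$$
So $\hat z_I$ exists in this case too.

For fixed $\xi$, the function $B$ is a quadratic polynomial in $s_I$. We claim that its Hessian at $\xi=(\xi_T,\hat\xi_I)$ is positive definite. This is clear for the components with $\kappa_j=0$. For $\kappa_j>0$ we drop the index $j$. The corresponding block $H$ has entries
$$H_{aa}=\sum_{b\ne a}c_{ab},\qquad H_{ab}=-c_{ab}\cosh\big(\kappa(\xi_a-\xi_b)\big)\quad(a\neq b).$$
Stationarity says that $(H\hat r)_a=\sum_{i\in T}c_{ai}r_i\cosh\big(\kappa(\xi_a-\xi_i)\big)$. This is nonnegative, and it is positive at the neighbors of terminals. The claim follows from connectedness and the identity
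$$
y^\top Hy=\sum_a\frac{(H\hat r)_a}{\hat r_a}\,y_a^2+\sum_{a<b}|H_{ab}|\,\hat r_a\hat r_b\Big(\frac{y_a}{\hat r_a}-\frac{y_b}{\hat r_b}\Big)^2 .
$$
Minimizing over all real $s_I$, we obtain a continuous function $\underline B$ such that
$$
B\big((\mu_T',\xi_T),(\mu_I,\hat\xi_I(z_T))\big)\ge\underline B(\mu_T',z_T)\quad\text{for all }\mu_I,\qquad\underline B(\mu_T,z_T)=B_0(z_T). \tag{5.1}
$$

*Step 4. The liminf estimate.* Let $u^\varepsilon\to u$, and let $\xi_T(t)$ be of class $C^1$. Then $\xi_I(t)=\hat\xi_I(\mu(t),\xi_T(t))$ is absolutely continuous. By (2.1) and (5.1),
$$
\mathscr D_\varepsilon(u^\varepsilon)\ge\int_0^\tau\xi_T\cdot\dot u_T^\varepsilon+\xi_I\cdot\varepsilon\dot u_I^\varepsilon+\underline B\big(\mu_T^\varepsilon,(\mu,\xi_T)\big)\,\mathrm dt .
$$
After integrating the first two terms by parts, we can pass to the limit:
$$
\liminf_{\varepsilon\to0}\mathscr D_\varepsilon(u^\varepsilon)\ge\int_0^\tau\xi_T\cdot\dot u+B_0(\mu,\xi_T)\,\mathrm dt .
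$$
By dominated convergence this extends to bounded measurable $\xi_T$. The supremum of the right-hand side over such $\xi_T$ is $\mathscr D_0(u)$.

*Step 5. Recovery sequences.* We may assume $\mathscr D_0(u)<\infty$, so that $\sum_a\dot u_a=0$.

First let $u$ be smooth. Solve $\mathrm D_\xi\mathcal R_0^*(\mu,\xi_T)=\dot u$ with $\xi_1=0$. The solution is smooth in $t$, because $\mathrm D_\xi^2\mathcal R_0^*$ is positive definite modulo shifts. Define
$$
u_I^\varepsilon=\hat u_I(\mu,\xi_T),\qquad u_1^\varepsilon=u_1-\varepsilon\sum_{a\in I}\hat u_a,\qquad u_a^\varepsilon=u_a\ \text{ at the other terminals}.
$$
The rates $(\dot u_T^\varepsilon,\varepsilon\dot u_I^\varepsilon)$ have sum zero and converge uniformly to $(\dot u,0)$. By Step 3, $(\dot u,0)=\mathrm D_\xi\mathcal R^*(z_T,\hat z_I)$. Continuity of $M$ therefore gives
$$
\mathscr D_\varepsilon(u^\varepsilon)\to\int_0^\tau\xi_T\cdot\dot u+B_0(\mu,\xi_T)\,\mathrm dt=\mathscr D_0(u).
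$$

For general $u$, split a rate $v$ into the components $v'$ with $\kappa_j>0$ and the remaining components $v''$. Consider the convex function $\Phi(v)=|v'|\log(1+|v'|)+|v''|^2$. For $\mu$ in a compact set and $\sum_av_a=0$, formula (2.6) gives
$$
C^{-1}\Phi(v)-C\le M_0(\mu,v)\le C\Phi(v)+C .
$$
Extend $u$ by constants and mollify it in time. By Jensen's inequality, the integrands $M_0$ along the mollified curves are uniformly integrable. By Vitali's theorem, their integrals converge to $\mathscr D_0(u)$. A diagonal argument completes the proof. ∎

## A Gradient maps with polynomial inverses

The following argument is known from work on the Jacobian conjecture for gradient maps, cf. [Men06, Zha05]. We include the proof.

**Lemma A.1.** *Let $f$ be a real polynomial on a Euclidean space. Suppose that for every $t>0$ there is a polynomial map $Y_t$ with*
$$Y_t(y)+t\nabla f(Y_t(y))=y.$$
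*Then $\mathrm D^2f$ is constant. If $Y_t(y)$ is a polynomial in $(t,y)$, then $\mathrm D^2f=0$.*

*Proof.* Differentiation gives
$$
\big(\mathrm{Id}+t\,\mathrm D^2f(Y_t(y))\big)\,\mathrm DY_t(y)=\mathrm{Id}. \tag{A.1}
$$
The two determinants are polynomials in $y$ with product $1$, so they are constant. The image of $Y_t$ is open. Hence $\det(\mathrm{Id}+t\,\mathrm D^2f(x))$ does not depend on $x$, for every $t>0$.

It follows that the eigenvalues of the symmetric matrix $\mathrm D^2f(x)$ do not depend on $x$. Its entries are therefore bounded polynomials, that is, constants.

In the second case, (A.1) holds for all real $t$. So $\mathrm D^2f$ has no nonzero real eigenvalue, and it vanishes. ∎
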